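\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\dm}{\mathrm{d}}
\newcommand{\Mob}{\operatorname{M\ddot{o}b}}
\newcommand{\id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Linear-fractional projection theorems]{A short proof of the projection theorems\\ for linear-fractional families}
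\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iseli and Lukyanenko showed that the classical projection theorems survive when rotations are replaced by M\"obius or real projective transformations, and determined the one-parameter subgroups for which they survive. We give a short proof of these results, including the exceptional set estimates and the characterization of unrectifiable sets. We first reduce local transversality to a condition on single tangent vectors. For each of the two groups, one derivative then locates the set where transversality fails, and a countability argument disposes of that set. The same condition yields their theorem on closest-point projections in hyperbolic and spherical geometry.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Marstrand \cite{Mar54}, almost every orthogonal projection of a planar Borel set $A$ to a line has Hausdorff dimension $\min\{1,\dim A\}$. Kaufman \cite{Kau68} and Falconer \cite{Fal82} bounded the dimension of the set of exceptional directions. Peres and Schlag \cite{PS00} extended such estimates to nonlinear families satisfying a transversality condition, and Hovila, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Ledrappier \cite{HJJL12} did the same for the Besicovitch--Federer theorem.

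Iseli and Lukyanenko \cite{IL21} applied this theory to linear-fractional group actions. There are two things to do in that setting: to find out where transversality holds, and to recover the projection theorems where it does not. The purpose of this note is to do both with almost no computation.

\subsection{Projection families induced by group actions}

Let $\Lambda,N,M$ be Riemannian manifolds of dimensions $k,n,m$, where $1\le m\le k$ and $m<n\le k+m$. A \emph{projection family} is a $C^\infty$ map $\Pi$ from an open subset of $\Lambda\times N$ to $M$. We write $\Pi_\lambda=\Pi(\lambda,\cdot)$, and $\Pi_\lambda A$ for the image of the part of $A$ on which $\Pi_\lambda$ is defined. We set $\dim\emptyset=0$.

\begin{definition}
Suppose that a Lie group $\Gamma$ acts smoothly on $N$, and that $\pi$ is a smooth map from an open subset of $N$ to $M$. The family \emph{induced by} $\Gamma$ is $\Pi(g,p)=\pi(gp)$.
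\end{definition}

\begin{definition}\label{def:PT}
We say that \emph{projection theorems hold} for a Borel set $A\subset N$ if the following are true.
\begin{enumerate}[label=(P\arabic*),itemsep=2pt]
\item If $0<\alpha\le\dim A\le m$, then $\dim\{\lambda:\dim\Pi_\lambda A<\alpha\}\le k-m+\alpha$.
\item If $\dim A>m$, then $\dim\{\lambda:\Haus^m(\Pi_\lambda A)=0\}\le k+m-\dim A$.
\item If $\dim A>2m$, then $\dim\{\lambda:\operatorname{int}\Pi_\lambda A=\emptyset\}\le k+2m-\dim A$.
\item If $\Haus^m(A)<\infty$, then $A$ is purely $m$-unrectifiable if and only if $\Haus^m(\Pi_\lambda A)=0$ for almost every $\lambda$.
\end{enumerate}
\end{definition}

The usual almost-everywhere statements are contained in (P1)--(P3). Indeed, smooth maps do not raise dimension, and the three bounds are less than $k$ once we take $\alpha<\dim A$.

\subsection{Results}

Theorems \ref{thm:MobAll}--\ref{thm:curved} are due to Iseli and Lukyanenko, and carry the same numbers in \cite{IL21}. The principal ones are Theorems \ref{thm:MobOne} and \ref{thm:RPOne}.

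First let $\Mob=PSL(2,\C)$ act on $\hat\C$, and let $\pi(z)=\Re z$ for $z\neq\infty$. Lines in $\hat\C$ are understood to contain $\infty$.

\begin{theorem}\label{thm:MobAll}
The family induced by $\Mob$ is locally transversal on its domain, and projection theorems hold for all Borel sets.
\end{theorem}

\begin{theorem}\label{thm:MobOne}
For the family induced by a connected one-dimensional Lie subgroup $\Gamma\subset\Mob$, projection theorems hold for all Borel sets, except in two cases.
\begin{enumerate}[label=(\arabic*),itemsep=2pt]
\item If $\Gamma$ consists of dilations and translations, they fail for every arc of every vertical line.
\item If $\Gamma(\infty)$ is not a point and lies in a vertical line $\ell$, they fail for every arc of $\ell$, and hold for all Borel sets disjoint from $\ell$.
\end{enumerate}
\end{theorem}

Next let $GL(3,\R)$ act on $\RP^2$, and let $\pi(x_1:x_2:x_3)=(x_1:x_3)\in\RP^1$ away from $\infty_Y=(0:1:0)$. Here we call every projective line through $\infty_Y$ \emph{vertical}, including the line at infinity.

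\begin{theorem}\label{thm:RPAll}
The family induced by $GL(3,\R)$ is locally transversal on its domain, and projection theorems hold for all Borel sets.
\end{theorem}

\begin{theorem}\label{thm:RPOne}
For the family induced by a connected one-dimensional Lie subgroup $\Gamma\subset GL(3,\R)$, projection theorems hold for all Borel sets, except in two cases.
\begin{enumerate}[label=(\arabic*),itemsep=2pt]
\item If $\Gamma$ fixes $\infty_Y$, they fail for every arc of every vertical line.
\item If $\Gamma(\infty_Y)$ is not a point and lies in a vertical line $\ell$, they fail for every arc of $\ell$, and hold for all Borel sets disjoint from $\ell$.
\end{enumerate}
\end{theorem}

In the last result, the Grassmannian $G(n,m)$ parametrizes the complete totally geodesic $m$-dimensional subspaces through a point $p$ of $\Hyp^n$ or $\Sph^n$.

\begin{theorem}\label{thm:curved}
Let $N$ be $\Hyp^n$, or $\Sph^n$ minus the equator with pole $p$. The family of closest-point projections onto these subspaces is locally transversal on $G(n,m)\times N$, and projection theorems hold for all Borel subsets of $N$.
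\end{theorem}

\begin{remark}
Three comments relate these statements to the wording of \cite{IL21}.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item The bounds in \cite[Theorem 2.2]{IL21} are written with $m(n-m)$ in place of $k$, and involve an order of smoothness $L$. In Theorems \ref{thm:MobOne}, \ref{thm:RPOne} and \ref{thm:curved} we have $k=m(n-m)$, and our bounds imply those for every $L$. For the full groups one has to use $k$, since the three-dimensional group of dilations and translations already collapses a vertical segment.
\item In the exceptions (2), the orbit need not fill the line; see Example \ref{ex:arc}.
\item As in \cite[Theorems 3.1 and 4.1]{IL21}, we take $\Gamma$ connected. A general $\Gamma$ has countably many components $\Gamma_0g$, and $\Pi_{\gamma g}A=\Pi_\gamma(gA)$. So each component is covered by applying the theorem to the identity component $\Gamma_0$ and the set $gA$.
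\end{enumerate}
\end{remark}

\subsection{Methods}

We quote only the general theorem on transversal families, Theorem \ref{thm:PS}, which is also the starting point of \cite{IL21}. The rest depends on two elementary lemmas.
\begin{itemize}[itemsep=2pt]
\item Lemma \ref{lem:criterion} replaces pairs of points by tangent vectors. In the plane it says that transversality holds exactly where the group turns the vertical direction at nonzero speed. This makes unnecessary the quantitative changes of coordinates, the reduction to the identity and the passage to larger groups in \cite[Lemmas 2.3--2.5, 2.9, 2.11 and Proposition 2.10]{IL21}. It also removes the two-point estimates and the separate treatment of infinity in \cite[\S\S3--4]{IL21}.
\item Lemma \ref{lem:gluing} shows that the non-transversal set is harmless if it moves with the parameter. Its proof also carries out the passage from local to global statements.
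\end{itemize}

The condition in Lemma \ref{lem:criterion} is of a familiar kind, and we claim no novelty for it. For $n=2$ and $k=m=1$ it reads $\det(\nabla\Pi_\lambda,\partial_\lambda\nabla\Pi_\lambda)\ne0$. This is a case of the rotational curvature condition of Phong and Stein \cite{PhS86}. It is also the hypothesis of {\L}aba, McDonald and Taylor, who express it as the turning of fibers in \cite[Lemma 3.3]{LMT26}. Greenleaf, Palsson, Pham and Psaromiligkos use related rank conditions in higher dimensions, and describe the failure of transversality through collisions and limits of secant directions \cite[Theorem 4.8]{GPPP26}.

From \cite{IL21} we keep the division into three cases in Proposition \ref{prop:line}, and the use of central projection in Section \ref{sec:curved}. For earlier work on the hyperbolic case, see \cite{BI18}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the two lemmas and their consequences for group actions. Sections \ref{sec:Mob} and \ref{sec:RP} treat the M\"obius and projective groups, and Section \ref{sec:curved} treats closest-point projections.

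\section{Preliminaries}\label{sec:prelim}

\subsection{Transversality and projection theorems}

\begin{definition}
Let $I\subset\R^k$ and $U\subset\R^n$ be open balls, and let $\Pi:I\times U\to\R^m$ be smooth. For $v\neq w$ put
\[
\Phi(\lambda,v,w)=\frac{\Pi_\lambda(v)-\Pi_\lambda(w)}{|v-w|}.
\]
We call $\Pi$ \emph{transversal} if there is $C>0$ such that $\det\big(\dm_\lambda\Phi\,(\dm_\lambda\Phi)^{\mathsf T}\big)\ge C^2$ wherever $|\Phi|\le C$. A family is \emph{locally transversal at} $(\lambda,p)$ if, in charts, it is transversal on some such box $I\times U$ containing $(\lambda,p)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 7.3]{PS00}, \cite[Theorem 1.2]{HJJL12}}]\label{thm:PS}
If $\Pi:I\times U\to\R^m$ is transversal and extends smoothly to a neighborhood of $\overline{I\times U}$, then projection theorems hold for every Borel set $A\subset U$.
\end{theorem}

Here (P1)--(P3) are the Peres--Schlag estimates, for transversality of order zero and infinite regularity, applied to Frostman measures on $A$. Statement (P4) is the theorem of \cite{HJJL12}.\footnote{That theorem concerns maps on $\R^n$, with hypotheses imposed on compact sets. To apply it, pull back by a diffeomorphism $\R^n\to U$ and exhaust $A$ by pieces that are relatively compact in $U$.} Both papers also ask for bounds on the $\lambda$-derivatives of $\Pi$ and $\Phi$. These follow from smoothness and formula \eqref{eq:F} below.

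\subsection{Transversality in terms of tangent vectors}

\begin{lemma}\label{lem:criterion}
A projection family is locally transversal at a point $(\lambda_0,p)$ of its domain if and only if, for every nonzero $u\in T_pN$ with $\dm\Pi_{\lambda_0}(u)=0$, the map
\[
\lambda\longmapsto\dm\Pi_\lambda(u)\in\R^m
\]
has surjective derivative at $\lambda_0$. This condition is independent of the charts, even if the chart on the target varies smoothly with $\lambda$.
\end{lemma}

\begin{proof}
Fix charts. For $(\lambda,v,w)$ near $(\lambda_0,p,p)$ and a unit vector $u$, set
\[
F(\lambda,v,w,u)=\int_0^1(\dm\Pi_\lambda)_{w+s(v-w)}(u)\,\dm s,
\qquad
Q=|F|^2+\det\big(\dm_\lambda F\,(\dm_\lambda F)^{\mathsf T}\big).
\]
These functions are smooth, and
\begin{equation}\label{eq:F}
\Phi(\lambda,v,w)=F\Big(\lambda,v,w,\frac{v-w}{|v-w|}\Big).
\end{equation}
The condition in the lemma says that $Q(\lambda_0,p,p,u)>0$ for all unit vectors $u$. If it holds, compactness of the unit sphere gives $C>0$ such that $Q\ge2C^2$ for all $(\lambda,v,w)$ near $(\lambda_0,p,p)$ and all $u$. By \eqref{eq:F}, this implies transversality. Conversely, transversality gives $Q(\lambda_0,p+ru,p,u)\ge C^2$ for small $r>0$, and we let $r\to0$.

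The charts on $\Lambda$ and $N$ play no role in the condition. A change of chart on the target multiplies $\dm\Pi_\lambda(u)$ by a smooth invertible matrix $H(\lambda)$. Since $\dm\Pi_{\lambda_0}(u)=0$, the derivative at $\lambda_0$ is simply multiplied by $H(\lambda_0)$.
\end{proof}

\subsection{From local transversality to projection theorems}

Let $K_\lambda\subset N$ be the closed set of points $p$ such that $\Pi$ is undefined or not locally transversal at $(\lambda,p)$.

\begin{lemma}\label{lem:gluing}
Let $A\subset N$ be Borel. Suppose that for each $\lambda$, the set $A\cap K_\lambda\cap K_\mu$ is finite for all but countably many $\mu$. Then projection theorems hold for $A$.
\end{lemma}

\begin{proof}
The set $\{(\lambda,p):p\notin K_\lambda\}$ is a countable union of boxes $I_j\times U_j$ on which Theorem \ref{thm:PS} applies in bi-Lipschitz charts. With $A_j=A\cap U_j$, we have
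\begin{equation}\label{eq:cover}
A\setminus K_\lambda=\bigcup_{j:\,\lambda\in I_j}A_j .
\end{equation}

For (P1)--(P3) we may assume $\dim A>0$. If both $A\setminus K_\lambda$ and $A\setminus K_\mu$ have smaller dimension than $A$, then $A\cap K_\lambda\cap K_\mu$ has dimension $\dim A$ and is infinite. So the dimension drops for only countably many parameters, which we discard. By \eqref{eq:cover}, for each remaining $\lambda$ and each $s<\dim A$ there is a $j$ with $\lambda\in I_j$ and $\dim A_j>s$.

If $\dim\Pi_\lambda A<\alpha$, take a rational $s$ strictly between these two numbers. Then $\lambda$ lies in one of the countably many sets $\{\mu\in I_j:\dim\Pi_\mu A_j<s\}$ with $s<\min\{\alpha,\dim A_j\}$. Each has dimension at most $k-m+\alpha$, which proves (P1). For (P2), fix $s\in(m,\dim A)$. Every remaining exceptional parameter for $A$ is exceptional for some $A_j$ with $\dim A_j>s$. This gives the bound $k+m-s$, and we let $s\to\dim A$. Replacing $m$ by $2m$ proves (P3).

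For (P4), let $\Haus^m(A)<\infty$. Choose a countable set $D\subset\Lambda$ that maximizes the measure of $A\cap\bigcup_{\lambda\in D}K_\lambda$; the union of a maximizing sequence of countable sets will do. If $A\cap K_\mu$ has positive measure, then by maximality so does $A\cap K_\lambda\cap K_\mu$ for some $\lambda\in D$. Hence $A\cap K_\mu$ is null for all but countably many $\mu$, and then so is its image under $\Pi_\mu$. By \eqref{eq:cover}, $A$ is therefore purely unrectifiable exactly when every $A_j$ is. Likewise, $\Pi_\mu A$ is null for almost every $\mu$ exactly when each $\Pi_\mu A_j$ is null for almost every $\mu\in I_j$. So (P4) for the sets $A_j$ gives (P4) for $A$.
\end{proof}

\subsection{Transversality for families induced by group actions}

Let $(G,N,o)$ be $(\Mob,\hat\C,\infty)$ or $(GL(3,\R),\RP^2,\infty_Y)$. At each $q\neq o$, choose a vector $u_q$ spanning $\ker\dm\pi$. For $Z$ in the Lie algebra of $G$, define
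\[
\tau_Z(q)=\frac{\dm}{\dm t}\Big|_{t=0}\dm\pi\big((e^{tZ})_*u_q\big),
\]
using any coordinate on the target. For the family induced by a Lie subgroup $\Gamma\subset G$, we have $\dm\Pi_g(u)=\dm\pi(g_*u)$. This vanishes exactly when $g_*u$ is a multiple of $u_{gp}$. The tangent vectors to $\Gamma$ at $g$ are the velocities of the curves $e^{tZ}g$ with $Z\in\operatorname{Lie}(\Gamma)$. Since $m=1$, Lemma \ref{lem:criterion} becomes
\begin{equation}\label{eq:group}
\Pi\text{ is locally transversal at }(g,p)\iff\tau_Z(gp)\ne0\text{ for some }Z\in\operatorname{Lie}(\Gamma).
\end{equation}

If $\Gamma$ is connected and one-dimensional, it consists of the maps $\gamma_t=e^{tZ}$ for a single $Z$. As $t\mapsto\gamma_t$ is a smooth covering of $\Gamma$, we may use $t\in\R$ as the parameter. Then \eqref{eq:group} says that
\[
K_t=\gamma_t^{-1}(K_0),\qquad K_0=\{o\}\cup\{\tau_Z=0\}.
\]

If every $\Pi_t$ is constant on a line, then (P1) and (P4) fail for each arc of that line. This accounts for all the exceptions in Theorems \ref{thm:MobOne} and \ref{thm:RPOne}.

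\begin{prop}\label{prop:line}
Suppose that $\Gamma=\{\gamma_t\}$ does not fix $o$, and that $K_0$ is a line. If $\Gamma(o)$ lies in a vertical line $\ell$, then every $\Pi_t$ is constant on $\ell$, and projection theorems hold for all Borel sets disjoint from $\ell$. Otherwise they hold for all Borel sets.
\end{prop}

\begin{proof}
The images of lines under $G$ are circles in $\hat\C$ or lines in $\RP^2$. Any two of them coincide or have finite intersection.

\emph{Case 1: $\Gamma(o)$ lies in a vertical line $\ell$.} The orbit is infinite and lies in every $\gamma_t(\ell)$, so $\ell$ is invariant. Thus every $\Pi_t$ is constant on $\ell$, and $\tau_Z$ vanishes on $\ell\setminus\{o\}$. It follows that $K_t=\ell$ for all $t$, and Lemma \ref{lem:gluing} applies to every Borel set disjoint from $\ell$.

\emph{Case 2: $K_0$ is not invariant.} Then $T=\{t:\gamma_t(K_0)=K_0\}$ is a proper closed subgroup of $\R$, hence countable. Since $K_s\cap K_t$ is finite unless $s-t\in T$, Lemma \ref{lem:gluing} applies to every Borel set.

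\emph{Case 3: neither of the above.} Now $K_0$ is invariant, so it contains $\Gamma(o)$ and is not vertical. In particular $N=\hat\C$. Given a Borel set $A$, Lemma \ref{lem:gluing} applies to $A\setminus K_0$. Each $\Pi_t$ maps $K_0$ minus one point diffeomorphically onto $\R$, and a subset of a line is purely unrectifiable exactly when it is null. So projection theorems hold for $A\cap K_0$ too. Finally, $A$ inherits (P1)--(P3) from the piece of larger dimension, and each side of (P4) holds for $A$ exactly when it holds for both pieces.
\end{proof}

\section{M\"obius transformations}\label{sec:Mob}

Let $Z=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)\in\mathfrak{sl}(2,\C)$. The matrix $e^{tZ}$ has determinant one and bottom row $(ct,\,1-at)+O(t^2)$, so
\[
\gamma_t'(z)=\big(1+t(cz-a)+O(t^2)\big)^{-2}.
\]
Taking $u_z=i$, we have $\dm\pi((\gamma_t)_*u_z)=-\Im\gamma_t'(z)$. Therefore
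\begin{equation}\label{eq:Mob}
\tau_Z(z)=2\Im(cz-a).
\end{equation}
Together with \eqref{eq:group}, this recovers the transversality locus of \cite[Theorem 3.1]{IL21}.

\begin{proof}[Proof of Theorem \ref{thm:MobAll}]
For $a=i$ and $c=0$, the function $\tau_Z$ has no zeros. By \eqref{eq:group}, the family is locally transversal on its domain. Each $K_g=\{g^{-1}(\infty)\}$ is then a single point, and Lemma \ref{lem:gluing} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MobOne}]
If $c\neq0$, then $\Gamma$ does not fix $\infty$, and $K_0$ is a line by \eqref{eq:Mob}. Proposition \ref{prop:line} gives the result.

If $c=0$, then $\gamma_t(z)=e^{2at}z+b_t$ for some $b_t\in\C$. For real $a$ this is exception (1), and every $\Pi_t$ is constant on every vertical line. For non-real $a$ we have $K_t=\{\infty\}$, and Lemma \ref{lem:gluing} applies.
\end{proof}

\begin{example}\label{ex:arc}
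Take $a=0$, $b=i$ and $c=-i$. Then $K_0$ is the imaginary axis, and $\gamma_t(\infty)=i\coth t$. The orbit of $\infty$ is a proper arc of the axis, yet every $\Pi_t$ collapses the whole axis.
\end{example}

\section{Real projective transformations}\label{sec:RP}

For $x\in\R^3$ write $\bar x=(x_1,x_3)$, and let $e_2=(0,1,0)$. We use the polar angle of $\bar x$ as a local coordinate on $\RP^1$. At a point $[x]\neq\infty_Y$, let $u_{[x]}$ be the velocity of $s\mapsto[x+se_2]$ at $s=0$. A matrix $g$ sends this curve to $[gx+s\,ge_2]$, so
\[
\dm\pi(g_*u_{[x]})=\frac{\det(\overline{gx},\,\overline{ge_2})}{|\overline{gx}|^2}.
\]
For $g=e^{tZ}$ with $Z=(a_{ij})$, we have $\overline{ge_2}=t(a_{12},a_{32})+O(t^2)$. Therefore
\begin{equation}\label{eq:RP}
\tau_Z([x])=\frac{a_{32}x_1-a_{12}x_3}{x_1^2+x_3^2}.
\end{equation}
The formula is valid at finite and infinite points alike. Together with \eqref{eq:group}, it recovers \cite[Theorem 4.1]{IL21}.

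\begin{proof}[Proof of Theorem \ref{thm:RPAll}]
Given $[x]\ne\infty_Y$, the choice $a_{32}=x_1$, $a_{12}=-x_3$ makes $\tau_Z([x])=1$. By \eqref{eq:group}, the family is locally transversal on its domain. Each $K_g$ is a single point, and Lemma \ref{lem:gluing} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RPOne}]
If $\Gamma$ fixes $\infty_Y$, it permutes the vertical lines, so every $\Pi_t$ is constant on each of them. This is exception (1). Otherwise $e_2$ is not an eigenvector of $Z$, that is, $(a_{12},a_{32})\neq(0,0)$. Then $K_0$ is a line by \eqref{eq:RP}, and Proposition \ref{prop:line} gives the result.
\end{proof}

\begin{example}
For rotations about the origin, $a_{12}=-1$ and $a_{32}=0$. Thus $K_0$ is the line at infinity, and exception (2) returns the classical projection theorems in $\R^2$.
\end{example}

\section{Spherical and hyperbolic projections}\label{sec:curved}

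In Theorem \ref{thm:curved}, the target varies with $V\in G(n,m)$. As usual, we work locally in $V$ and identify the targets by diffeomorphisms that depend smoothly on $V$. The choice affects neither (P1)--(P4) nor, by Lemma \ref{lem:criterion}, local transversality.

\begin{proof}[Proof of Theorem \ref{thm:curved}]
Put $\varepsilon=1$ for the sphere and $\varepsilon=-1$ for hyperbolic space. On $\R^n\times\R$ consider the form $\langle(x,s),(y,r)\rangle=sr+\varepsilon\,x\cdot y$. Our space is $X=\{q:\langle q,q\rangle=1\}$, with $s>0$ in the hyperbolic case, and $p=(0,1)$. On $X$ the form equals the cosine, respectively the hyperbolic cosine, of the distance. The totally geodesic subspaces in question are $X_V=X\cap(V\times\R)$.

Let $q=(x,s)\in X$ with $s\ne0$, and let $P_V$ be the orthogonal projection of $\R^n$ onto $V$. Since $s^2+\varepsilon|P_Vx|^2>0$, we can write $(P_Vx,s)=\rho q'$ with $\rho>0$ and $q'\in X_V$. For all $w\in X_V$ we have $\langle q,w\rangle=\rho\langle q',w\rangle$, so $q'$ is the unique point of $X_V$ closest to $q$. The map $(x,s)\mapsto x/s$ is a chart on $\Hyp^n$ and on each open hemisphere. In this chart, $q\mapsto q'$ is $P_V$.

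After a rotation, we may work near $V=\R^m\times\{0\}$. The nearby planes are the row spaces of the matrices $(\id\ B)$, with $B\in\R^{m\times(n-m)}$ as a chart on $G(n,m)$. Such a matrix annihilates $V^\perp$ and maps $V$ isomorphically to $\R^m$. Using it as the chart on the target, and splitting $y=(y',y'')\in\R^m\times\R^{n-m}$, we get
\[
\Pi_B(y)=y'+By'',\qquad \dm\Pi_B(u)=u'+Bu''.
\]
If $u\neq0$ and $u'+Bu''=0$, then $u''\neq0$, so the linear map $B\mapsto Bu''$ is onto $\R^m$. Lemma \ref{lem:criterion} gives local transversality everywhere, and Lemma \ref{lem:gluing} gives the projection theorems.
\end{proof}

\end{document}
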